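\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{lemma}{{\sc Lemma}}[section]
\newtheorem{corollary}[lemma]{{\sc Corollary}}
\newtheorem{proposition}[lemma]{{\sc Proposition}}
\newtheorem{theorem}[lemma]{{\sc Theorem}}

\numberwithin{equation}{section}

\def\BR{{\mathbf{R}}}
\def\BZ{{\mathbf{Z}}}
\def\CB{{\mathcal B}}
\def\CC{{\mathcal C}}
\def\CO{{\mathcal O}}
\def\CS{{\mathcal S}}
\def\ch{\operatorname{ch}}
\def\sgn{\operatorname{sgn}}
\def\Mod{\operatorname{Mod}}
\def\res{\operatorname{res}}

\begin{document}
\title[A fixed point argument for the quantized flag manifolds]
{A fixed point argument for the affine open covering of the quantized flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Tanisaki's theorem that the affine charts indexed by the Weyl group cover the quantized flag manifold.
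It rests on Weyl's character formula and the triangularity of the $R$-matrix, and applies without change to every field and every non-zero value of the parameter.
\end{abstract}
\maketitle

\section{Introduction}
Let $\CB$ be the flag manifold of a connected semisimple complex algebraic group $G$ with Weyl group $W$.
The translates $\CB^w$ ($w\in W$) of the big cell are affine open subsets which cover $\CB$.

Fix a field $K$ and $\zeta\in K^\times$.
The quantum group with parameter $\zeta$ yields a non-commutative version $A$ of the homogeneous coordinate algebra of $\CB$, and each $w\in W$ gives an Ore set of extremal weight vectors in $A$.
From these data one obtains, following Lunts--Rosenberg \cite{LR}, categories of ``quasi-coherent sheaves'' together with restriction functors
\[
\res_w:\Mod(\CO_{\CB_{K,\zeta}})\to\Mod(\CO_{\CB^w_{K,\zeta}})\qquad(w\in W).
\]
To say that the charts $\CB^w_{K,\zeta}$ cover $\CB_{K,\zeta}$ is to assert the patching property
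\begin{equation}
\label{eq:patch}
\res_w(M)=0\;\;(\forall w\in W)\quad\Longrightarrow\quad M=0,
\end{equation}
which makes $\CB_{K,\zeta}$ a quasi-scheme in the sense of Rosenberg \cite{R}.
For $\zeta$ transcendental over the prime field, Joseph \cite{Jo0} and Lunts--Rosenberg \cite{LR} derived \eqref{eq:patch} from the classical case by specialization.
Tanisaki \cite{T} proved it at roots of unity.
He passes to $\zeta=\pm1$ by the quantum Frobenius homomorphism and Kempf's vanishing theorem, and then to $\zeta=1$ by comparing the enveloping algebras, Weyl modules and braid group actions at $1$ and $-1$.

In this paper we prove \eqref{eq:patch} for all $K$ and $\zeta$ by one direct argument.
It uses none of the reductions just described, nor the classical case.
In outline it runs as follows.
If the charts did not cover, their complement would contain a ``torus fixed point'', namely a quotient of $A$ having exactly one weight $g(\lambda)$ in each degree $\lambda$, with $g$ additive.
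A trivial vector bundle with fiber $V$ is filtered by line bundles, and looking at this filtration at the fixed point we find that $g$ permutes the weights of $V$.
Hence $g(\lambda)$ is an extremal weight, and the point lies in a chart after all.

Two of the ingredients have precedents.
The study of the extreme weights which survive in a quotient of $A$, by means of the $R$-matrix, goes back to Soibelman \cite{S} and Joseph \cite[9.1.5, 9.3.8]{Jo} (see also \cite[Section 3]{Y}).
There a surviving weight $\nu$ in degree $\lambda$ is shown to be extremal through the relation $\zeta^{2((\lambda,\lambda)-(\nu,\nu))}=1$, which is not enough at a root of unity.
The filtration by line bundles is familiar from \cite{BB}, and its quantum form from \cite{LR}, \cite{T0}; in \cite[Section 7]{T} it serves to show that certain multiplication maps are surjective.
Our contribution is to let this filtration detect the extremal weights, in a way that does not involve $\zeta$.

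\section{Quantized enveloping algebras}
\subsection{}
Let $G$ be a connected reductive complex algebraic group.
We write $X$ for the character group of a maximal torus, $W$ for the Weyl group, $\alpha_i$ ($i\in I$) for the simple roots, $X^+$ for the set of dominant weights, and $Q^+=\sum_i\BZ_{\geqq0}\alpha_i$.
A statement holds for \emph{sufficiently dominant} $\lambda$ if, for some $N\geqq0$, it holds whenever $\langle\lambda,\alpha_i^\vee\rangle\geqq N$ for all $i\in I$.
Here $N$ may depend on the data chosen before $\lambda$.

We fix an injective group homomorphism $X\to\BR$ which is positive on every $\alpha_i$; a generic linear form with this positivity will do.
All inequalities between weights refer to the resulting total order on $X$.

\subsection{}
Throughout, $K$ is any field and $\zeta$ is any element of $K^\times$.
Let $U$ be the specialization at $q=\zeta$ of Lusztig's divided power form of the quantized enveloping algebra of $G$.
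We use the conventions of \cite[Section 2]{T}, so that
\[
\Delta(e_i)=e_i\otimes1+k_i\otimes e_i,\qquad
\Delta(f_i)=f_i\otimes k_i^{-1}+1\otimes f_i.
\]
The Cartan part $U^0$ has pairwise distinct characters $\chi_\lambda$ ($\lambda\in X$).
Let $U^{\leqq0}$ be the Hopf subalgebra generated by $U^0$ and the $f_i^{(n)}$.
We extend $\chi_\lambda$ to a character of $U^{\leqq0}$ by $\chi_\lambda(f_i^{(n)})=0$ for $n>0$.
The convolution product of $\chi_\lambda$ and $\chi_\mu$ is $\chi_{\lambda+\mu}$.

For a $U^0$-module $V$ let $V_\nu$ be the subspace on which $U^0$ acts by $\chi_\nu$.
Let $\CC$ be the category of finite-dimensional left $U$-modules $V$ with $V=\bigoplus_{\nu\in X}V_\nu$.
For $V\in\CC$ we put $V_{\geqq\nu}=\bigoplus_{\eta\geqq\nu}V_\eta$, and define $V_{>\nu}$, $V_{\leqq\nu}$, $V_{<\nu}$ in the same way.

The first of the two standard results on which the proof rests is the existence of the $R$-matrix.
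\begin{proposition}[{\cite[Theorem 32.1.5]{L}}]
\label{prop:R}
For $V,V'\in\CC$ there is an isomorphism of $U$-modules $R:V\otimes V'\to V'\otimes V$ such that
\[
R(v\otimes v')\in K^\times(v'\otimes v)+
\sum_{\gamma\in Q^+\setminus\{0\}}V'_{\nu'-\gamma}\otimes V_{\nu+\gamma}
\qquad(v\in V_\nu,\;v'\in V'_{\nu'}).
\]
\end{proposition}
No condition on $\zeta$ is needed here.
The quasi-$R$-matrix is defined over $\BZ[q,q^{-1}]$ by \cite[Corollary 24.1.6]{L}, and the auxiliary function on $X\times X$ in \cite[32.1]{L} can be chosen with integer values.

\section{Homogeneous coordinate algebras}
\subsection{}
Let $O\subset U^*$ be the Hopf algebra spanned by the matrix coefficients of the objects of $\CC$.
Its antipode is denoted by $S$, and its counit is $\varepsilon(\varphi)=\varphi(1)$.
We let $U$ act on $O$ by $(u\varphi)(u')=\varphi(u'u)$.
The multiplication $O\otimes O\to O$ is then $U$-linear, and
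\begin{equation}
\label{eq:ev}
\varphi(u)=\varepsilon(u\varphi)\qquad(\varphi\in O,\;u\in U).
\end{equation}
For $\lambda\in X^+$ set
\[
A(\lambda)=\{\varphi\in O\mid
\varphi(bu)=\chi_\lambda(b)\varphi(u)\;\;(b\in U^{\leqq0},\,u\in U)\}.
\]
These are $U$-submodules of $O$, and $A=\bigoplus_{\lambda\in X^+}A(\lambda)$ is the graded algebra called $O_{K,\zeta}(N\backslash G)$ in \cite{T}.
It is bigraded by degree and weight:
\[
A(\lambda)_\nu\,A(\lambda')_{\nu'}\subset A(\lambda+\lambda')_{\nu+\nu'}.
\]
The definition of $A(\lambda)$ shows that $\varepsilon(A(\lambda)_\nu)=0$ for $\nu\ne\lambda$.

The second standard result is the identification of $A(\lambda)$ with a dual Weyl module, which expresses the universal property of Weyl modules.
\begin{proposition}[see \cite{APW}, {\cite[Chapters 31, 33]{L}}]
\label{prop:Weyl}
For $\lambda\in X^+$ the $U$-module $A(\lambda)$ is the dual Weyl module with highest weight $\lambda$.
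In particular $A(\lambda)\in\CC$, and, with $\rho$ the half sum of the positive roots,
\[
\ch A(\lambda)=
\frac{\sum_{w\in W}\sgn(w)\,e^{w(\lambda+\rho)}}{\sum_{w\in W}\sgn(w)\,e^{w\rho}}.
\]
\end{proposition}
Thus the weights of $A(\lambda)$ lie in the convex hull of $W\lambda$ in $\BR\otimes X$, a polytope whose set of vertices is $W\lambda$, and $\dim A(\lambda)_{w\lambda}=1$ for $w\in W$.
Let $\sigma^w_\lambda$ be the basis vector of $A(\lambda)_{w\lambda}$ with the usual normalization (\cite[Section 8]{T}), for which
$\sigma^w_\lambda\sigma^w_\mu=\sigma^w_{\lambda+\mu}$ and $\varepsilon(\sigma^1_\lambda)=1$.

\subsection{}
The following lemma is a form of the commutation relations of \cite[9.1.5]{Jo}.
\begin{lemma}
\label{lem:comm}
Let $\lambda,\mu\in X^+$ and $\nu\in X$.
If $E$ is one of $A(\mu)_{\geqq\nu}$, $A(\mu)_{>\nu}$, $A(\mu)_{\leqq\nu}$, $A(\mu)_{<\nu}$, then
$E\,A(\lambda)=A(\lambda)\,E$.
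\end{lemma}
\begin{proof}
Let $m$ denote the multiplication of $A$, and take $R:A(\mu)\otimes A(\lambda)\to A(\lambda)\otimes A(\mu)$ from Proposition \ref{prop:R}.
We have $R(\sigma^1_\mu\otimes\sigma^1_\lambda)=c\,\sigma^1_\lambda\otimes\sigma^1_\mu$ with $c\in K^\times$.
The $U$-linear map
\[
mR-cm:A(\mu)\otimes A(\lambda)\to A(\lambda+\mu)
\]
therefore vanishes in weight $\lambda+\mu$.
Its image is a $U$-submodule killed by $\varepsilon$, and so is zero by \eqref{eq:ev}.
Hence $mR=cm$.

If $E$ is $A(\mu)_{\geqq\nu}$ or $A(\mu)_{>\nu}$, then $R$ maps $E\otimes A(\lambda)$ into $A(\lambda)\otimes E$, and onto it by dimension.
Applying $m$ gives the assertion.
In the other two cases use instead $R:A(\lambda)\otimes A(\mu)\to A(\mu)\otimes A(\lambda)$, which maps $A(\lambda)\otimes E$ onto $E\otimes A(\lambda)$.
\end{proof}

\subsection{}
\label{subsec:filt}
Let $\mu\in X^+$ and $V=A(\mu)$.
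Choose a basis $v_1=\sigma^1_\mu,v_2,\dots,v_n$ of $V$ consisting of weight vectors, with weights $\mu=\eta_1\geqq\eta_2\geqq\dots\geqq\eta_n$.
Let $v_1^*,\dots,v_n^*$ be the dual basis, and define $c_{jk}\in O$ by $c_{jk}(u)=\langle v_j^*,uv_k\rangle$.
Consider the linear maps
\[
\pi_j:V\otimes A\to O,\qquad \pi_j(v_k\otimes a)=c_{jk}\,a\qquad(1\leqq j\leqq n).
\]
They commute with right multiplication by $A$.
They are also $U$-linear, because
\begin{equation}
\label{eq:pi}
\pi_j(x)(u)=\langle v_j^*\otimes\varepsilon,\,ux\rangle\qquad(x\in V\otimes A,\;u\in U).
\end{equation}
For $\lambda\in X^+$ and $1\leqq j\leqq n+1$ put
\[
F_j(\lambda)=\{x\in V\otimes A(\lambda)\mid\pi_i(x)=0\;\;(i<j)\}.
\]
This is a decreasing filtration of $F_1(\lambda)=V\otimes A(\lambda)$ by $U$-submodules, and
$F_j(\lambda)A(\lambda')\subset F_j(\lambda+\lambda')$.

\begin{lemma}
\label{lem:filt}
Let $\lambda\in X^+$.
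\begin{itemize}
\item[{\rm(i)}] We have $F_{n+1}(\lambda)=0$.
\item[{\rm(ii)}] If $\lambda+\eta_1,\dots,\lambda+\eta_n$ are all dominant, then $\pi_j(F_j(\lambda))=A(\lambda+\eta_j)$ for $1\leqq j\leqq n$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) For $x=\sum_kv_k\otimes a_k$ the antipode axiom gives $a_k=\sum_jS(c_{kj})\pi_j(x)$.

(ii) Let $b\in U^{\leqq0}$.
By the ordering of the basis, $v_j^*\circ b$ lies in $\chi_{\eta_j}(b)v_j^*+\sum_{i<j}Kv_i^*$, while $\varepsilon\circ b=\chi_\lambda(b)\varepsilon$ on $A(\lambda)$.
Since $U^{\leqq0}$ is a Hopf subalgebra, it follows that on $V\otimes A(\lambda)$
\[
(v_j^*\otimes\varepsilon)\circ b\in
\chi_{\lambda+\eta_j}(b)(v_j^*\otimes\varepsilon)+\sum_{i<j}K(v_i^*\otimes\varepsilon).
\]
By \eqref{eq:pi} this yields $\pi_j(F_j(\lambda))\subset A(\lambda+\eta_j)$.
As $\pi_j(F_j(\lambda))\cong F_j(\lambda)/F_{j+1}(\lambda)$, we get from (i)
\begin{equation}
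\label{eq:dim}
\dim(V\otimes A(\lambda))=\sum_j\dim\pi_j(F_j(\lambda))\leqq\sum_j\dim A(\lambda+\eta_j).
\end{equation}
On the other hand $\ch V=\sum_je^{w\eta_j}$ for every $w\in W$, so Proposition \ref{prop:Weyl} gives Brauer's formula
$\ch V\cdot\ch A(\lambda)=\sum_j\ch A(\lambda+\eta_j)$.
Thus equality holds in \eqref{eq:dim}, and each of the inclusions is an equality.
\end{proof}

\begin{corollary}
\label{cor:mult}
Let $\mu\in X^+$.
For sufficiently dominant $\lambda$ we have
\[
A(\lambda)A(\mu)=A(\mu)A(\lambda)=A(\lambda+\mu).
\]
\end{corollary}
\begin{proof}
The first equality is Lemma \ref{lem:comm} for $E=A(\mu)_{\leqq\mu}=A(\mu)$.
Since $v_1^*=\varepsilon|_V$, we have $c_{1k}=v_k$ by \eqref{eq:ev}, so that $\pi_1$ is the multiplication map.
The second equality is therefore the case $j=1$ of Lemma \ref{lem:filt} (ii).
\end{proof}

\section{Quantized flag manifolds}
\subsection{}
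In this subsection $G$ is semisimple and simply connected.
We recall the definitions of \cite{LR}, \cite[Section 8]{T}.
An $X$-graded left $A$-module is \emph{torsion} if each of its elements is killed by $A(\lambda)$ for sufficiently dominant $\lambda$.
The category $\Mod(\CO_{\CB_{K,\zeta}})$ is the quotient of the category of $X$-graded left $A$-modules by the torsion modules.
For $w\in W$ the category $\Mod(\CO_{\CB^w_{K,\zeta}})$ consists of the left modules over $(\CS_w^{-1}A)(0)$, where $\CS_w$ is the Ore set $\{\sigma^w_\lambda\mid\lambda\in X^+\}$.
The functor $\res_w$ is induced by $M\mapsto(\CS_w^{-1}M)(0)$.

Our main result is the following.
In \cite{T} it is stated for $\zeta$ transcendental over the prime field or of finite order.
\begin{theorem}
\label{thm:main}
Let $K$ be a field and $\zeta\in K^\times$.
If $M\in\Mod(\CO_{\CB_{K,\zeta}})$ satisfies $\res_w(M)=0$ for all $w\in W$, then $M=0$.
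\end{theorem}
This is the condition required for the $\CB^w_{K,\zeta}$ to form an affine open covering of the quasi-scheme $\CB_{K,\zeta}$ (see \cite{R}, \cite[Section 8.3]{T}).

\subsection{}
As in \cite{T}, we obtain Theorem \ref{thm:main} from a statement about the algebra $A$, valid for any connected reductive $G$.
\begin{theorem}
\label{thm:main2}
Let $K$ be a field, $\zeta\in K^\times$ and $\mu\in X^+$.
For sufficiently dominant $\lambda$ we have
\[
A(\lambda+\mu)=\sum_{w\in W}A(\lambda)\,\sigma^w_\mu.
\]
\end{theorem}
\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:main2}]
Represent $M$ by a graded $A$-module.
The ring $\CS_w^{-1}A$ has a unit in every degree, so $\res_w(M)=0$ forces $\CS_w^{-1}M=0$.
Hence, given $m\in M$, there are $\mu_w\in X^+$ with $\sigma^w_{\mu_w}m=0$.
For $\mu=\sum_w\mu_w$ we have $\sigma^w_\mu m=0$ for all $w$.
Theorem \ref{thm:main2} now gives $A(\lambda+\mu)m=0$ for sufficiently dominant $\lambda$, so $M$ is torsion.
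\end{proof}

\subsection{}
We turn to the proof of Theorem \ref{thm:main2}.
Call a left ideal of $A$ \emph{relevant} if it is bigraded and contains none of the spaces $A(\lambda)$, $\lambda\in X^+$.
By Corollary \ref{cor:mult}, a bigraded left ideal which is not relevant contains $A(\lambda)$ for all sufficiently dominant $\lambda$.
It is therefore enough to show that $\sum_wA\sigma^w_\mu$ is not relevant.

Suppose that it is.
The union of a chain of relevant left ideals is relevant, because each $A(\lambda)$ is finite-dimensional.
So there is a maximal relevant left ideal $J$ with
\begin{equation}
\label{eq:J}
\sigma^w_\mu\in J\qquad(w\in W).
\end{equation}
Put $M=A/J$.
It is a bigraded left $A$-module, and $M(\lambda)\ne0$ for every $\lambda\in X^+$.

\begin{lemma}
\label{lem:point}
There is a group homomorphism $g:X\to X$ such that, for each $\lambda\in X^+$, the only weight of $M(\lambda)$ is $g(\lambda)$.
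\end{lemma}
\begin{proof}
Let $g_-(\lambda)$ and $g_+(\lambda)$ be the smallest and the largest weight of $M(\lambda)$.
Fix $\lambda\in X^+$, and let $E$ be either $A(\lambda)_{\geqq g_+(\lambda)}$ or $A(\lambda)_{\leqq g_-(\lambda)}$.
Then $E\not\subset J$, so $J+AE$ is not relevant.
For sufficiently dominant $\kappa$ we thus have, by Lemma \ref{lem:comm},
\[
A(\kappa+\lambda)\subset J+A(\kappa)E=J+EA(\kappa),
\]
that is, $M(\kappa+\lambda)=EM(\kappa)$.
The two choices of $E$ give
\begin{equation}
\label{eq:ineq}
g_-(\kappa+\lambda)\geqq g_-(\kappa)+g_+(\lambda),\qquad
g_+(\kappa+\lambda)\leqq g_+(\kappa)+g_-(\lambda).
\end{equation}
So $d=g_+-g_-$ satisfies $d(\kappa+\lambda)\leqq d(\kappa)-2d(\lambda)$.
By iteration
\[
0\leqq d(\kappa+r\lambda)\leqq d(\kappa)-2r\,d(\lambda)\qquad(r=1,2,\dots).
\]
Since $d(\lambda)\geqq0$ and our order is induced from $\BR$, we conclude that $d(\lambda)=0$.

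Write $g=g_+=g_-$.
Now \eqref{eq:ineq} says that $g(\kappa+\lambda)=g(\kappa)+g(\lambda)$ for sufficiently dominant $\kappa$.
Given $\lambda,\lambda'\in X^+$, computing $g(\kappa+\lambda+\lambda')$ in two ways shows that $g(\lambda+\lambda')=g(\lambda)+g(\lambda')$.
Hence $g$ extends to a homomorphism on $X=X^+-X^+$.
\end{proof}

\subsection{}
We use the notation of \ref{subsec:filt} for $V=A(\mu)$, and write $\Pi=\{\eta_1,\dots,\eta_n\}$ for the set of weights of $V$.
\begin{lemma}
\label{lem:perm}
We have $\Pi\subset g(\Pi)$.
\end{lemma}
\begin{proof}
For $\theta\in X^+$ set $P(\theta)=A(\theta)_{<g(\theta)}+A(\theta)_{>g(\theta)}$.
Then $P(\theta)\subset J$ by Lemma \ref{lem:point}.

Choose $\kappa\in X^+$ such that every $\kappa+\eta_j$ is dominant.
Next choose $\lambda\in X^+$ so dominant that, for all $i$ and $j$, the weights $\lambda-\eta_j$ and $\lambda-\eta_j+\eta_i$ are dominant and
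$A(\kappa+\eta_j)A(\lambda)=A(\kappa+\lambda+\eta_j)$ (Corollary \ref{cor:mult}).
Put $\xi=\kappa+\lambda$ and $Z_j=F_j(\xi)\cap(V\otimes J)$.

The space $P(\xi+\eta_j)$ is spanned by the products $aa'$ of weight different from $g(\xi+\eta_j)$, where $a\in A(\kappa+\eta_j)$ and $a'\in A(\lambda)$ are weight vectors.
Since $g$ is additive, in each such product $a\in P(\kappa+\eta_j)$ or $a'\in P(\lambda)$.
Using Lemma \ref{lem:comm} and then Lemma \ref{lem:filt} (ii), we obtain
\begin{align*}
P(\xi+\eta_j)
&\subset A(\kappa+\eta_j)P(\lambda)+P(\kappa+\eta_j)A(\lambda)\\
&=A(\kappa+\eta_j)P(\lambda)+A(\lambda)P(\kappa+\eta_j)\\
&=\pi_j\bigl(F_j(\kappa)P(\lambda)+F_j(\lambda-\eta_j)P(\kappa+\eta_j)\bigr)
\subset\pi_j(Z_j),
\end{align*}
the last inclusion holding because $J$ is a left ideal.

Let $\tau\in X$ be different from $g(\xi+\eta_1),\dots,g(\xi+\eta_n)$.
Then
\[
\pi_j(F_j(\xi)_\tau)\subset P(\xi+\eta_j)\subset\pi_j(Z_j)\qquad(1\leqq j\leqq n).
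\]
As $Z_j$ is a sum of weight spaces and $\pi_j$ preserves weights, this means that
$F_j(\xi)_\tau\subset F_{j+1}(\xi)_\tau+V\otimes J$.
By Lemma \ref{lem:filt} (i) it follows that $F_1(\xi)_\tau\subset V\otimes J$, so $\tau$ is not a weight of $V\otimes M(\xi)$.
But every $\eta_k+g(\xi)$ is a weight of $V\otimes M(\xi)$.
Therefore, for each $k$, there is $j$ with $\eta_k+g(\xi)=g(\xi+\eta_j)$, that is, $\eta_k=g(\eta_j)$.
\end{proof}

\subsection{}
Since $\Pi$ is finite, Lemma \ref{lem:perm} shows that $g$ permutes $\Pi$.
A weight $\eta\in\Pi\setminus W\mu$ is a convex combination of other elements of $\Pi$.
By linearity and injectivity on $\Pi$, the same is true of $g(\eta)$, which is therefore not a vertex of the convex hull of $W\mu$.
Thus the permutation $g$ preserves $\Pi\setminus W\mu$, and hence also $W\mu$.

In particular $g(\mu)=w\mu$ for some $w\in W$.
By Lemma \ref{lem:point} the space $M(\mu)$ is then spanned by the image of $\sigma^w_\mu$, which is zero by \eqref{eq:J}.
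This contradicts $M(\mu)\ne0$, and Theorem \ref{thm:main2} is proved.\qed

\end{document}
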